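\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\nv}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}{\langle\ell\rangle}

\begin{document}

\title[Fourier methods and suitable weak solutions]{Suitable weak solutions to the 3D Navier--Stokes equations from Fourier methods with cubic and general truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q30, Secondary: 65M70, 76M22.}
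\keywords{Navier--Stokes equations, local energy inequality, Fourier--Galerkin method, pseudo-spectral method, Voigt approximation}

\begin{abstract}
We study the limits of Fourier--Galerkin and Fourier collocation approximations of the periodic 3D Navier--Stokes equations. The retained frequencies may fill a cube, as in the dealiased pseudo-spectral method. For the Galerkin method they may also fill any symmetric convex set or a hyperbolic cross. Without any regularization, every limit satisfies the local energy inequality apart from countably many instants, at each of which its kinetic energy would have to jump upward. In particular, a limit with non-increasing energy is a suitable weak solution. If the method has resolution $n$, an implicit time step $\tau$ and a Voigt length $\alpha$ with $n^2(\tau+\alpha^2)\to\infty$, then every limit is suitable. This includes the implicit pseudo-spectral schemes with $\alpha=0$ and $\tau\sim1/n$, with or without dealiasing.
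\end{abstract}

\maketitle

\section{Introduction}
We determine how far the local energy inequality survives in the limit of Fourier spectral methods. For fully discrete implicit schemes with the usual time steps it always holds. For the semi-discrete method it can fail only through an upward jump of the kinetic energy.

On the torus $\T:=(\R/2\pi\Z)^3$ we consider the Navier--Stokes equations (NSE)
\begin{equation}\label{eq:nse}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0,\qquad u(0)=u_0,
\end{equation}
for $0<t<T$, with all fields of zero mean. Following Duchon and Robert~\cite{DR}, we measure the failure of the local energy balance by the distribution
\begin{equation}\label{eq:D}
\D(u):=-\partial_t\frac{|u|^2}{2}-\dive\Big(\Big(\frac{|u|^2}{2}+p\Big)u\Big)+\Delta\frac{|u|^2}{2}-|\nabla u|^2 .
\end{equation}
The \emph{local energy inequality} is $\D(u)\ge0$, and Leray--Hopf solutions that satisfy it are called \emph{suitable}. It is the hypothesis of the theory of Scheffer~\cite{Sch} and Caffarelli, Kohn and Nirenberg~\cite{CKN}, by which the singular set has zero one-dimensional parabolic Hausdorff measure. It is not known to follow from the definition of a Leray--Hopf solution, so it has to be checked for each method of construction. Guermond~\cite{Gue08} advocated it as a test for numerical methods.

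He proved it for finite element spaces with a discrete commutator property~\cite{Gue06,Gue07}, and Berselli, Fagioli and Spirito~\cite{BFS} added a $\theta$-method in time. Spaces of trigonometric polynomials lack this property, and for them the question was left open. Biryuk, Craig and Ibrahim~\cite{BCI} obtained conditional results, which relate the local inequality to the global energy equality. Berselli and Spirito~\cite{BS} kept the frequencies $|k|\le n$ and added the Voigt term $-\alpha^2\Delta u_t$. Their bound for the truncation error is of order $(n\alpha^3)^{-1}$, so the limit is suitable if $\alpha\gg n^{-1/3}$. In~\cite{BS18} they combined this regularization with the implicit Euler scheme. These are the closest earlier results known to us.

In computations the retained frequencies often fill a cube. The pseudo-spectral method dealiased by the two-thirds rule is exactly the Galerkin method on a cube, and collocation on a uniform grid leads to a cube as well~\cite{CHQZ}. We therefore work with a class of truncations whose boundary may be flat.

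\begin{definition}\label{def:adm}
For a finite set $K\subset\Z^3$ let $\rho(K):=\min\{|k|:k\in\Z^3\setminus K\}$. A sequence of finite sets $K_n=-K_n$ is \emph{admissible} if $\rho_n:=\rho(K_n)\to\infty$ and there is $N$ such that every line parallel to a coordinate axis meets each $K_n$ in at most $N$ intervals of consecutive lattice points.
\end{definition}

The condition on lines holds with $N=1$ for all convex sets, in particular for boxes of any aspect ratio. It also holds for the hyperbolic crosses $\prod_j(1+|k_j|)\le n$.

Let $P$ be the Leray projector and $\Pi_K$ the Fourier projection onto $K$, and put $X_K:=\Pi_KL^2_\sigma(\T)$. Fix $\theta\in(\frac12,1]$. Given $\alpha,\tau\in[0,1]$, we look for $U,V:[0,\infty)\to X_K$ with
\begin{equation}\label{eq:scheme}
(1-\alpha^2\Delta)V_t-\Delta U+B(U)=0,\qquad B(U):=P\Pi_K\big((U\cdot\nabla)U\big).
\end{equation}
If $\tau=0$ we require $U=V$. If $\tau>0$ we put $t_i=i\tau$ and require that $V$ be continuous, affine on each $[t_{i-1},t_i]$, and that
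\[
U=\theta V(t_i)+(1-\theta)V(t_{i-1})\qquad\text{on }(t_{i-1},t_i].
\]
Thus $\tau>0$ is the $\theta$-method, and $\alpha=\tau=0$ is the plain Fourier--Galerkin method. We write $(U_n,V_n)$ for any solution with parameters $K_n,\alpha_n,\tau_n$, and we always assume
\begin{equation}\label{eq:data}
\alpha_n\to0,\qquad\tau_n\to0,\qquad \|V_n(0)-u_0\|+\alpha_n\|\nabla V_n(0)\|\to0 ,
\end{equation}
where $\|\cdot\|$ is the $L^2(\T)$ norm. For $\alpha_n=0$ one may take $V_n(0)=\Pi_{K_n}u_0$.

Our first theorem needs no relation between the parameters and allows $\alpha_n=\tau_n=0$.

\begin{theorem}\label{thm:1}
Let $u_0\in L^2_\sigma(\T)$, let $\{K_n\}$ be admissible, and assume~\eqref{eq:data}. Then $\{U_n\}$ is relatively compact in $L^2((0,T)\times\T)$, and each limit point $u$ has the following properties.
\begin{enumerate}
\item[1)] It is a Leray--Hopf solution of~\eqref{eq:nse} with pressure $p\in L^{5/3}((0,T)\times\T)$. The energy $\frac12\|u(t)\|^2$ agrees a.e.\ with a non-increasing function. Let $J\subset(0,T)$ be the countable set of its jump points.
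\item[2)] For each $t\in(0,T)$ the measures
\[
\e_{t\pm}:=\lim_{h\downarrow0}\frac1h\int_0^h\frac{|u(t\pm s)|^2}{2}\,ds
\]
exist as weak-$*$ limits on $\T$. There is a finite measure $\mu\ge0$ such that
\begin{equation}\label{eq:structure}
\D(u)=\mu+\sum_{t\in J}\delta_t\otimes(\e_{t-}-\e_{t+}),
\end{equation}
the series being absolutely convergent on each test function.
\item[3)] The local energy inequality holds on every open time interval that contains no $t\in J$ with
\begin{equation}\label{eq:up}
\limsup_{s\downarrow t}\|u(s)\|>\|u(t)\|.
\end{equation}
\item[4)] If $t\mapsto\|u(t)\|$ is non-increasing, then $(u,p)$ is a suitable weak solution.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:open}
Statement 4) is a global condition that implies the local inequality. It allows singularities, failure of the energy equality, and sudden losses of energy. We do \emph{not} prove that~\eqref{eq:up} never occurs, so for $\alpha_n=\tau_n=0$ the theorem stops short of unconditional suitability. If~\eqref{eq:up} did occur, then $u(t+\cdot)$ would be a weak solution in $L^\infty L^2\cap L^2H^1$ that violates the energy inequality at its initial time. We know of no such solution of~\eqref{eq:nse}. Cheskidov, Dai and Palasek~\cite[Conjecture~1.5]{CDP} conjecture that one exists.
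\end{remark}

The condition disappears as soon as the time step or the Voigt length is large on the scale of the cut-off.

\begin{theorem}\label{thm:2}
In the setting of Theorem~\ref{thm:1} assume also that
\begin{equation}\label{eq:coupling}
\rho_n^2\,(\tau_n+\alpha_n^2)\to\infty .
\end{equation}
Then every limit point of $\{U_n\}$ is a suitable weak solution of~\eqref{eq:nse}.
\end{theorem}

For the cube $[-n,n]^3$ and $\alpha_n=0$, condition~\eqref{eq:coupling} reads $\tau_n\gg n^{-2}$. It holds for every time step proportional to the mesh size, and no model term is needed. For $\tau_n=0$ it lowers the Voigt length required in~\cite{BS} from $\alpha_n\gg n^{-1/3}$ to $\alpha_n\gg n^{-1}$.

Aliasing does not change these conclusions. If $K$ is a box, let $I_K$ be trigonometric interpolation on the corresponding uniform grid. The collocation method in rotational form is~\eqref{eq:scheme} with
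\begin{equation}\label{eq:coll}
B(U):=P\,I_K(\curl U\times U).
\end{equation}

\begin{theorem}\label{thm:3}
Let $K_n$ be boxes centred at the origin with $\rho_n\to\infty$. Then Theorems~\ref{thm:1} and~\ref{thm:2} also hold for the collocation method~\eqref{eq:coll}.
\end{theorem}

As in~\cite{BCI,BS}, the error in the local energy balance involves only modes near the cut-off. Sobolev's inequality bounds it by $\rho^{-1/2}\|\nabla U\|^3$, which the energy estimate does not control. We use that the modes in question lie in sets with boundedly many points on each line of some coordinate direction. The error can then be estimated plane by plane with the two-dimensional Ladyzhenskaya inequality, a device familiar from fluids with anisotropic viscosity~\cite{CDGG}. The new bound is $\|\nabla U\|^2$ times a power of the energy of those modes. Their own energy balance shows that this energy vanishes in the limit, except where the dissipation has an atom in time. At such an atom we compare the two energy measures $\e_{t\pm}$, of the kind studied by Leslie and Shvydkoy~\cite{LS}.

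\medskip
\textbf{Plan of the paper.} Section~\ref{sec:pre} contains the notation and the planar inequality. Section~\ref{sec:est} gives the estimates for the scheme. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:3} in Section~\ref{sec:coll}.

\section{Notation and preliminaries}\label{sec:pre}
We write $(\cdot,\cdot)$ for the $L^2(\T)$ product and $\|\cdot\|_r$ for the $L^r(\T)$ norm. The space $L^2_\sigma(\T)$ consists of the real, divergence-free, square integrable fields of zero mean. We put
\[
\nv{z}^2:=\|z\|^2+\alpha^2\|\nabla z\|^2,\qquad \la:=1+|\ell| .
\]
The spectrum of a function is the support of its Fourier coefficients. The dot product of complex vectors is bilinear. Constants $C$ depend only on $N$ and $\theta$.

\subsection{Weak solutions}
A \emph{Leray--Hopf solution} is a distributional solution $u\in L^2(0,T;H^1)$ of~\eqref{eq:nse} that is weakly continuous from $[0,T]$ to $L^2_\sigma$ and satisfies
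\begin{equation}\label{eq:EI}
\tfrac12\|u(t)\|^2+\int_s^t\|\nabla u\|^2\le\tfrac12\|u(s)\|^2
\end{equation}
for $s=0$ and for a.e.\ $s>0$, and for all $t\in[s,T]$. It is \emph{suitable} if moreover $p\in L^{5/3}((0,T)\times\T)$ and $\D(u)\ge0$ on $(0,T)\times\T$.

\subsection{The modes near the cut-off}
Let $K$ be a member of an admissible sequence, with $\rho=\rho(K)>0$. For $\ell\in\Z^3$ put
\[
\Sigma_\ell:=\{k\in K:\ k+\ell\notin K\},\qquad S_\ell:=\Sigma_\ell\cup\Sigma_{-\ell}.
\]
Then $S_\ell=-S_\ell$. For $U\in X_K$ we define $W_\ell:=\Pi_{S_\ell}U\in X_K$. By construction
\begin{equation}\label{eq:shift}
(1-\Pi_K)(e^{i\ell\cdot x}U)=e^{i\ell\cdot x}\,\Pi_{\Sigma_\ell}U .
\end{equation}
If $k\in S_\ell$ and $k\neq0$, then $\rho\le|k|+|\ell|\le\la|k|$. Hence
\begin{equation}\label{eq:high}
\|W_\ell\|\le\la\rho^{-1}\|\nabla U\| .
\end{equation}

Call a subset of $\Z^3$ \emph{thin} if, for some $j\in\{1,2,3\}$, it has at most $N$ points on each line parallel to $e_j$. Subsets and translates of thin sets are thin.

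\begin{lemma}\label{lem:cover}
The set $S_\ell$ is a union of at most $4\la$ thin sets.
\end{lemma}
\begin{proof}
Each set $\Sigma_{\pm e_j}$ is thin, because it contains one endpoint of each maximal interval in which a line parallel to $e_j$ meets $K$. Join $0$ to $\ell$ by a lattice path $\ell^0,\dots,\ell^L$ with unit steps and $L\le\sqrt3|\ell|$. If $k\in\Sigma_\ell$, there is $i$ with $k+\ell^{i-1}\in K$ and $k+\ell^i\notin K$. Thus $k\in\Sigma_{\ell^i-\ell^{i-1}}-\ell^{i-1}$, which is a thin set. The same argument applies to $\Sigma_{-\ell}$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $U\in H^1(\T)$ and the trigonometric polynomial $z$ have zero mean. If the spectrum of $z$ is covered by $L$ thin sets, then
\[
\int_\T|U|\,|\nabla U|\,|z|\,dx\le C L\,\|U\|^{1/2}\|\nabla U\|^{3/2}\|z\|^{1/2}\|\nabla z\|^{1/2}.
\]
\end{lemma}
\begin{proof}
Splitting $z$ into $L$ pieces with disjoint thin spectra, we may assume that $L=1$ and that the direction is $e_1$. Write $x=(x_1,y)$ and $k=(k_1,k')$. For every $x_1$, Parseval's identity in $y$ and the Cauchy--Schwarz inequality in $k_1$ give
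\[
\|z(x_1,\cdot)\|_{L^2_y}^2=(2\pi)^2\sum_{k'}\Big|\sum_{k_1}\widehat z(k)e^{ik_1x_1}\Big|^2\le C\|z\|^2 ,
\]
since the inner sum has at most $N$ terms. Likewise $\|z(x_1,\cdot)\|_{H^1_y}\le C\|\nabla z\|$. Ladyzhenskaya's inequality $\|g\|_{L^4_y}^2\le C\|g\|_{L^2_y}\|g\|_{H^1_y}$ now yields
\[
\sup_{x_1}\|z\|_{L^4_y}^2\le C\|z\|\,\|\nabla z\|,\qquad \int\|U\|_{L^4_y}^2\,dx_1\le C\|U\|\,\|\nabla U\| .
\]
By H\"older's inequality, the integral in the statement is at most
\[
\sup_{x_1}\|z\|_{L^4_y}\Big(\int\|U\|_{L^4_y}^2\,dx_1\Big)^{1/2}\|\nabla U\| .\qedhere
\]
\end{proof}

\section{A priori estimates for the scheme}\label{sec:est}
\subsection{The convective term}
The next lemma collects everything we shall use about $B$.

\begin{lemma}\label{lem:B}
For $U\in X_K$ we can write $B(U)=(U\cdot\nabla)U+\nabla q-R$, where $q$ has zero mean and the following hold:
\begin{enumerate}
\item[(a)] $(B(U),U)=0$ and $\|B(U)\|_{H^{-7/4}}+\|R\|_{H^{-7/4}}\le C\|U\|\,\|\nabla U\|$;
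\item[(b)] $\|q\|_{5/3}\le C\|U\|^{4/5}\|\nabla U\|^{6/5}$;
\item[(c)] $|\widehat R(\ell)|\le C\rho^{-1}\|\nabla U\|^2$ for $|\ell|\le\rho/2$;
\item[(d)] $|(B(U),W_\ell)|\le C\la\,\|U\|\,\|\nabla U\|^2$ for all $\ell$;
\item[(e)] the quantity $r_\ell:=\int_\T R\cdot U\,e^{i\ell\cdot x}\,dx$ satisfies, for all $\ell$,
\[
|r_\ell|\le C\la^{3/2}\|U\|^{1/2}\|W_\ell\|^{1/2}\|\nabla U\|^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $-\Delta q=\partial_i\partial_j(U_iU_j)$ and $R=(1-\Pi_K)P((U\cdot\nabla)U)$. Statement (a) follows from $\dive U=0$ and $L^1\subset H^{-7/4}$. The Calder\'on--Zygmund bound $\|q\|_{5/3}\le C\|U\|_{10/3}^2$ gives (b). Statement (c) holds because $\widehat R$ vanishes on $K$. Since $(B(U),W_\ell)=((U\cdot\nabla)U,W_\ell)$, Lemmas~\ref{lem:cover} and~\ref{lem:planar} give (d).

The symbols of $P$ and $\Pi_K$ are even and symmetric. So by~\eqref{eq:shift}
\[
r_\ell=\int_\T(U\cdot\nabla)U\cdot z\,dx,\qquad z:=P\big(e^{i\ell\cdot x}\Pi_{\Sigma_\ell}U\big).
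\]
The field $z$ has zero mean, and its spectrum lies in $\Sigma_\ell+\ell$, which is covered by $4\la$ thin sets. Moreover $\|z\|\le\|W_\ell\|$ and $\|\nabla z\|\le\la\|\nabla U\|$. Lemma~\ref{lem:planar} gives (e).
\end{proof}

\subsection{Energy estimates}
One identity covers both the semi-discrete and the fully discrete case. Let $b$ be a symmetric bilinear form. If $\tau=0$, put $[b]:=b(V,V)$. If $\tau>0$, let $[b]$ be the function of time that is affine on each step and equals $b(V,V)$ at the nodes. On a step we have $U=V(t_{i-1})+\theta\tau V_t$, and expanding $b(V(t_i),V(t_i))$ gives
\begin{equation}\label{eq:theta}
b(V_t,U)=\tfrac12\tfrac{d}{dt}[b]+(\theta-\tfrac12)\,\tau\, b(V_t,V_t).
\end{equation}
For the pointwise form $b(z,z')=z\cdot z'+\alpha^2\nabla z:\nabla z'$ we define the energy and dissipation densities
\[
e:=\tfrac12[b],\qquad d:=|\nabla U|^2+(\theta-\tfrac12)\,\tau\, b(V_t,V_t)\ge0 .
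\]
We also put $E(t):=\int_\T e\,dx$ and $m(A):=\int_A\int_\T d\,dx\,dt$ for $A\subset[0,\infty)$.

\begin{lemma}\label{lem:energy}
The scheme~\eqref{eq:scheme} has a global solution. If $\nv{V(0)}\le M$, then every solution satisfies
\begin{gather}
E(t)+m([s,t])=E(s)\le\tfrac12M^2\quad(s\le t),\qquad \tfrac12\nv{V(t)}^2\le E(t),\label{eq:en}\\
\nv{U}\le M,\qquad(\tau+\alpha^2)\|\nabla U\|^2\le2M^2,\qquad\int_0^\infty\tau^2\nv{V_t}^2\,dt\le C\tau M^2,\label{eq:en2}\\
\|V_t\|_{H^{-7/4}}+\alpha^{7/4}\|V_t\|\le C(1+M)\|\nabla U\| .\label{eq:Vt}
\end{gather}
\end{lemma}
\begin{proof}
Testing~\eqref{eq:scheme} with $U$, and using~\eqref{eq:theta} and Lemma~\ref{lem:B}(a), gives the identity in~\eqref{eq:en}. The bounds for $\nv{V}$ and $\nv{U}$ follow by convexity. If $\tau>0$, then $U$ is constant on each step, so $\tau\|\nabla U\|^2\le M^2/2$. The last bound in~\eqref{eq:en2} comes from the second term of $d$. For~\eqref{eq:Vt} we write $V_t=(1-\alpha^2\Delta)^{-1}(\Delta U-B(U))$, and use Lemma~\ref{lem:B}(a) together with $(\alpha|k|)^{7/4}\le1+\alpha^2|k|^2$.

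For $\tau=0$, existence follows from~\eqref{eq:en}. For $\tau>0$, one step amounts to solving
\[
F(U):=(\theta\tau)^{-1}(1-\alpha^2\Delta)(U-V(t_{i-1}))-\Delta U+B(U)=0
\]
in the finite-dimensional space $X_K$. Since $(F(U),U)\ge0$ when $\nv{U}\ge\nv{V(t_{i-1})}$, Brouwer's theorem provides a solution.
\end{proof}

\subsection{The energy near the cut-off}
The modes in $S_\ell$ can carry energy at time $t$ only if a comparable amount is dissipated close to $t$.

\begin{lemma}\label{lem:layer}
If $h>0$ and $t\ge h\ge2\tau$, then
\[
\|W_\ell(t)\|^2\le C\la^2\,\frac{M^2}{h}\,(\rho^{-2}+\alpha^2+\tau)+C\la M\,m([t-h,t+h]).
\]
\end{lemma}
\begin{proof}
Let $b$ be the bilinear form with $b(z,z)=\nv{\Pi_{S_\ell}z}^2$, and put $Y:=\frac12[b]$. Testing~\eqref{eq:scheme} with $W_\ell$, and using~\eqref{eq:theta} and Lemma~\ref{lem:B}(d), we get
\begin{equation}\label{eq:Y}
Y'\le C\la M\|\nabla U\|^2 .
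\end{equation}
On each step, the two nodal values of $V$ differ from $U$ by a multiple of $V_t$ with coefficient at most $\tau$ in modulus. Hence $Y\le\nv{W_\ell}^2+\tau^2\nv{V_t}^2$. By~\eqref{eq:high} and Lemma~\ref{lem:energy},
\[
\int_0^\infty Y\,dt\le C\la^2M^2(\rho^{-2}+\alpha^2+\tau).
\]
Let $|t'-t|\le\tau$. We integrate~\eqref{eq:Y} from $s$ to $t'$ and average over $s\in[t-h,t-h/2]$. This bounds $Y(t')$ by the right-hand side in the statement. Finally, convexity gives $\|W_\ell(t)\|^2\le2\max_{|t'-t|\le\tau}Y(t')$.
\end{proof}

\section{The local energy balance and the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}}\label{sec:proof}
We now attach the index $n$ to the objects of Section~\ref{sec:est}, and put $M:=\sup_n\nv{V_n(0)}$. The conclusions concern only the limit $u$, so we may pass to further subsequences freely.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\emph{Step 1: compactness.} By~\eqref{eq:en}, \eqref{eq:Vt} and the Arzel\`a--Ascoli theorem, a subsequence of $V_n$ converges in $C([0,T];H^{-7/4})$ to some $u$. In particular $V_n(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, and $u$ is weakly continuous.

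We have $\nv{U_n-V_n}\le\tau_n\nv{\partial_tV_n}$. So $U_n-V_n\to0$ in $L^2((0,T)\times\T)$ by~\eqref{eq:en2}. Moreover $U_n$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}$. Interpolation and Lemma~\ref{lem:B}(b) give, on $(0,T)\times\T$,
\begin{equation}\label{eq:conv}
U_n\to u\ \text{ in }L^3,\qquad\nabla U_n\rightharpoonup\nabla u\ \text{ in }L^2,\qquad q_n\rightharpoonup p\ \text{ in }L^{5/3}.
\end{equation}
The scheme can be written as
\begin{equation}\label{eq:res}
(1-\alpha_n^2\Delta)\partial_tV_n-\Delta U_n+(U_n\cdot\nabla)U_n+\nabla q_n=R_n .
\end{equation}
By Lemma~\ref{lem:B}(a) and (c), $R_n\to0$ in distributions. Hence $(u,p)$ solves~\eqref{eq:nse}.

The nodal values of $V_n$ are also within $\tau_n\nv{\partial_tV_n}$ of $U_n$ on each step. Together with~\eqref{eq:en2} and $\alpha_n^2\int\|\nabla U_n\|^2\to0$, this gives
\begin{equation}\label{eq:econv}
e_n\to\tfrac12|u|^2\quad\text{in }L^1((0,T)\times\T).
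\end{equation}
So we may assume that $E_n(s)\to\frac12\|u(s)\|^2$ for a.e.\ $s$. By~\eqref{eq:data} this also holds for $s=0$. Lower semicontinuity in~\eqref{eq:en} now proves~\eqref{eq:EI}.

Let $\mathfrak d$ be a weak-$*$ limit of $d_n\,dx\,dt$ on $[0,T]\times\T$, and let $\mathfrak m$ be its marginal in time. Then $\mathfrak d\ge|\nabla u|^2\,dx\,dt$, and~\eqref{eq:en} gives
\[
\tfrac12\|u(t)\|^2=\tfrac12\|u_0\|^2-\mathfrak m([0,t])\qquad\text{for a.e. }t .
\]
This proves 1), and shows that $J$ is the set of atoms of $\mathfrak m$ in $(0,T)$.

\smallskip
\emph{Step 2: the local balance.} Let $\phi\in C_c^\infty((0,T)\times\T)$, and write $\phi=\sum_\ell\phi_\ell(t)e^{i\ell\cdot x}$. We multiply~\eqref{eq:res} by $U_n\phi$, integrate by parts, and use~\eqref{eq:theta} pointwise. The result is
\begin{equation}\label{eq:local}
\begin{aligned}
\iint d_n\phi={}&\iint\Big[e_n\phi_t+\frac{|U_n|^2}{2}\Delta\phi+\Big(\frac{|U_n|^2}{2}+q_n\Big)U_n\cdot\nabla\phi\Big]\\
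&+\alpha_n^2\iint\partial_tV_n\cdot\big((\nabla\phi\cdot\nabla)U_n+U_n\Delta\phi\big)+\sum_\ell\int_0^T\phi_\ell\,r_{n,\ell}\,dt .
\end{aligned}
\end{equation}
The first line passes to the limit by~\eqref{eq:conv} and~\eqref{eq:econv}. The Voigt term is $O(\alpha_n^{1/4})$ by~\eqref{eq:Vt}.

By Lemma~\ref{lem:B}(e),
\[
\int_0^T|r_{n,\ell}|\,dt\le C\la^{3/2}M^3 .
\]
Along a diagonal subsequence, $r_{n,\ell}\,dt$ therefore converges weak-$*$ on $(0,T)$, for every $\ell$, to a complex measure $\nu_\ell$ whose total variation obeys the same bound. The numbers $\sup_t|\phi_\ell|$ decrease rapidly, so we can pass to the limit in the sum. We obtain
\begin{equation}\label{eq:limit}
\langle\D(u),\phi\rangle=\int\phi\,d\bar\mu-\sum_\ell\int\phi_\ell\,d\nu_\ell,\qquad\bar\mu:=\mathfrak d-|\nabla u|^2\,dx\,dt\ge0 .
\end{equation}

\smallskip
\emph{Step 3: each $\nu_\ell$ is carried by $J$.} Fix $\delta>0$. Let $J_\delta$ be the finite set of $t\in(0,T)$ with $\mathfrak m(\{t\})\ge\delta$, and let $A$ be a compact subset of $(0,T)\setminus J_\delta$. By compactness there is $h>0$ such that
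\[
[t-2h,t+2h]\subset(0,T),\qquad\mathfrak m([t-2h,t+2h])\le\delta\qquad\text{for all }t\in A .
\]
If $s_n\in A$ and $s_n\to t$, then $[s_n-h,s_n+h]$ eventually lies in the closed interval $[t-2h,t+2h]$. Weak-$*$ convergence thus gives
\[
\limsup_{n\to\infty}\ \sup_{t\in A}\ m_n([t-h,t+h])\le\delta .
\]
Since $\rho_n^{-2}+\alpha_n^2+\tau_n\to0$, Lemma~\ref{lem:layer} yields
\[
\limsup_{n\to\infty}\ \sup_{t\in A}\|W_{n,\ell}(t)\|^2\le C\la M\delta .
\]
By Lemma~\ref{lem:B}(e) and~\eqref{eq:en},
\[
\limsup_{n\to\infty}\int_A|r_{n,\ell}|\,dt\le C\la^{7/4}M^{11/4}\delta^{1/4}.
\]
This bound does not depend on $A$, and $(0,T)\setminus J_\delta$ is open. So it also bounds $|\nu_\ell|((0,T)\setminus J_\delta)$. Letting $\delta\to0$, we find $|\nu_\ell|((0,T)\setminus J)=0$.

Let $\mu$ be the restriction of $\bar\mu$ to $((0,T)\setminus J)\times\T$. It gives no mass to any time slice. For $t\in J$ and $\psi=\sum_\ell\psi_\ell e^{i\ell\cdot x}\in C^\infty(\T)$ define
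\[
\Lambda_t(\psi):=\int_{\{t\}\times\T}\psi\,d\bar\mu-\sum_\ell\psi_\ell\,\nu_\ell(\{t\}).
\]
Then~\eqref{eq:limit} becomes
\begin{equation}\label{eq:slices}
\langle\D(u),\phi\rangle=\int\phi\,d\mu+\sum_{t\in J}\Lambda_t(\phi(t,\cdot)).
\end{equation}
The series converges absolutely, by the bounds on the total variations of $\bar\mu$ and $\nu_\ell$.

\smallskip
\emph{Step 4: the jump terms.} Take $\phi=\chi(t)\psi(x)$ in~\eqref{eq:D} and~\eqref{eq:slices}. The distributional derivative of $t\mapsto\frac12\int|u|^2\psi\,dx$ is then the sum of an integrable function, a finite measure without atoms, and $-\sum_{t\in J}\Lambda_t(\psi)\delta_t$. This function of $t$ therefore agrees a.e.\ with a function of bounded variation. It follows that the limits $\e_{t\pm}$ exist on smooth $\psi$. By the energy bound they exist on continuous $\psi$ as well. Comparing jumps gives $\Lambda_t=\e_{t-}-\e_{t+}$, which proves 2).

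Since $u$ is weakly continuous, lower semicontinuity gives
\[
\e_{t\pm}\ge\tfrac12|u(t)|^2\,dx .
\]
Suppose that~\eqref{eq:up} fails at some $t\in J$. Then the total mass of $\e_{t+}$ is at most $\frac12\|u(t)\|^2$. Hence
\[
\e_{t+}=\tfrac12|u(t)|^2\,dx\le\e_{t-},
\]
and the corresponding term of~\eqref{eq:structure} is nonnegative. This proves 3), and 4) is a special case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By~\eqref{eq:high} and~\eqref{eq:en2}, for all $t>0$,
\[
\|W_{n,\ell}(t)\|^2\le\frac{2\la^2M^2}{\rho_n^2(\tau_n+\alpha_n^2)} .
\]
Lemma~\ref{lem:B}(e) and~\eqref{eq:en} then give
\[
\int_0^T|r_{n,\ell}|\,dt\le C\la^2M^3\big(\rho_n^2(\tau_n+\alpha_n^2)\big)^{-1/4}\longrightarrow0 .
\]
So every $\nu_\ell$ vanishes, and~\eqref{eq:limit} reads $\D(u)=\bar\mu\ge0$.
\end{proof}

\begin{remark}
For the cube $K=[-n,n]^3$, the bound in Lemma~\ref{lem:B}(e) cannot be improved by a factor that tends to zero. Take planar divergence-free Schwartz fields $a$ and $c$, with Fourier transforms supported in the unit disc and
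\[
\gamma:=\int_{\R^2}(c\cdot\nabla)a\cdot c\,dy\ne0 .
\]
Such fields exist: otherwise, by scaling and density, every planar divergence-free Schwartz field would be a steady Euler flow. Let $a_n$ and $c_n$ be the periodizations of $na(ny)$ and $nc(ny)$, and put
\[
U=\big(0,\ a_n(y)\cos x_1+c_n(y)\cos nx_1\big)\in X_K .
\]
Then $\|U\|\approx\|W_{e_1}\|\approx1$ and $\|\nabla U\|\approx n$. On the other hand, $z=\frac12e^{i(n+1)x_1}(0,c_n)$ in the proof of Lemma~\ref{lem:B}, so $r_{e_1}=(\frac\pi4\gamma+o(1))\,n^2$. Removing the exceptional instants of Theorem~\ref{thm:1} for the cube would thus require further information on the dynamics.
\end{remark}

\section{Collocation without dealiasing}\label{sec:coll}
Let $K=\{k\in\Z^3:|k_j|\le n_j,\ j=1,2,3\}$, so that $\rho=1+\min_jn_j$. Let $G\subset\T$ be the grid with $2n_j+1$ equally spaced points in the $j$-th direction, and put
\[
\langle g\rangle_G:=\frac{(2\pi)^3}{\#G}\sum_{x\in G}g(x).
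\]
This quadrature is exact for functions with spectrum in $K+K$. Consequently, for continuous $F$,
\begin{equation}\label{eq:quad}
\int_\T I_KF\cdot z\,dx=\langle F\cdot z\rangle_G\qquad\text{if $z$ has spectrum in $K$.}
\end{equation}
We use the Marcinkiewicz--Zygmund inequalities~\cite[Ch.~X, \S7]{Zyg}, applied in one variable at a time. For $1<r<\infty$ and $z$ with spectrum in $K$, they state that
\begin{equation}\label{eq:MZ}
c_r\|z\|_r\le\langle|z|^r\rangle_G^{1/r}\le C_r\|z\|_r ,
\end{equation}
with positive constants independent of $K$. The same holds in two variables.

It follows that Lemma~\ref{lem:planar} remains true with $\langle|U|\,|\nabla U|\,|z|\rangle_G$ on the left, provided $U$ and $z$ have spectrum in $K$. Indeed, on each grid plane the discrete $L^2$ norms equal the continuous ones, and the discrete $L^4$ norms are controlled by~\eqref{eq:MZ}. The sums of $\|U\|^2_{L^2_y}$ and $\|\nabla U\|^2_{L^2_y}$ over the grid values of $x_1$ are again exact.

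\begin{proof}[Proof of Theorem~\ref{thm:3}]
Sections~\ref{sec:est} and~\ref{sec:proof} use the continuous map $B:X_K\to X_K$ only through Lemma~\ref{lem:B}. We verify that lemma for~\eqref{eq:coll}.

Put $F:=\curl U\times U=(U\cdot\nabla)U-\frac12\nabla|U|^2$. By~\eqref{eq:quad} and the exactness of the quadrature, $I_KF$ has zero mean. So $B(U)=I_KF+\nabla\beta$ with $\beta$ of zero mean. We set
\[
R:=F-I_KF,\qquad q:=\beta-\tfrac12|U|^2+\text{const},
\]
with the constant chosen so that $q$ has zero mean. Then $B(U)=(U\cdot\nabla)U+\nabla q-R$.

(a) Since $F\cdot U=0$ pointwise, \eqref{eq:quad} gives $(B(U),U)=0$. For $z\in H^{7/4}$,
\[
\Big|\int_\T I_KF\cdot z\,dx\Big|=|\langle F\cdot\Pi_Kz\rangle_G|\le C\|\nabla U\|\,\|U\|\,\|z\|_{H^{7/4}} .
\]
Together with $\|F\|_1\le C\|U\|\,\|\nabla U\|$, this gives the bounds for $B(U)$ and $R$.

(b) The Sobolev and Calder\'on--Zygmund inequalities, followed by~\eqref{eq:MZ}, give
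\begin{align*}
\|\beta\|_{5/3}&\le C\|I_KF\|_{15/14}\le C\langle|F|^{15/14}\rangle_G^{14/15}\\
&\le C\|\nabla U\|\,\|U\|_{30/13}\le C\|U\|^{4/5}\|\nabla U\|^{6/5}.
\end{align*}
The term $|U|^2$ obeys the same bound.

(c) Let $|\ell|\le\rho/2$, so that $\ell\in K$. Then $-\widehat R(\ell)$ is the sum of the aliased coefficients $\widehat F(\ell+\xi)$, where $0\ne\xi\in\prod_j(2n_j+1)\Z$. At most $26$ of them are nonzero. Each is a sum of products $\widehat{\curl U}(k)\times\widehat U(k')$ with $k,k'\in K$ and $k+k'=\ell+\xi$. If $\xi_j\neq0$, this forces $|k'_j|\ge n_j+1-|\ell|\ge\rho/2$. The Cauchy--Schwarz inequality gives (c).

(d) We have $(B(U),W_\ell)=\langle F\cdot W_\ell\rangle_G$, and the discrete form of Lemma~\ref{lem:planar} applies.

(e) Using $F\cdot U=0$ twice, together with~\eqref{eq:quad} and~\eqref{eq:shift}, we find
\[
r_\ell=-\int_\T I_KF\cdot Ue^{i\ell\cdot x}\,dx=-\big\langle F\cdot\Pi_K(Ue^{i\ell\cdot x})\big\rangle_G=\big\langle e^{i\ell\cdot x}F\cdot\Pi_{\Sigma_\ell}U\big\rangle_G .
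\]
Hence $|r_\ell|\le C\langle|U|\,|\nabla U|\,|\Pi_{\Sigma_\ell}U|\rangle_G$. Lemma~\ref{lem:cover} and the discrete form of Lemma~\ref{lem:planar} give (e).
\end{proof}

\end{document}
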